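# The index theorem and Pontryagin duality in differential orbifold K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the push-forward in differential K-theory along proper spin$^c$ submersions of compact orbifolds, allowing the fibres to be orbifolds. We prove that it is functorial and that it equals a topological index. We deduce that the differential K-theory of every closed spin$^c$ orbifold is Pontryagin self-dual. We also show that differential orbifold K-theory is unique. The index theorem follows from a rigidity theorem, whose proof uses neither adiabatic limits nor analytic localization.

## 1. Introduction

### Known results

Bunke and Schick [BS] constructed differential K-theory for presentable compact orbifolds. By Pardon [Pa], every compact orbifold is presentable. The push-forward of [BS] is defined for representable submersions, that is, those with manifold fibres. Their nondegenerate intersection pairing is defined only for quotients of closed manifolds by finite groups. In [BS, §6] they ask for a nondegenerate pairing on general orbifolds and for a uniqueness theorem.

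For manifolds, Freed and Lott [FL] proved that the analytic and topological differential indices agree. Their proof uses the adiabatic limit theorem [BC, Da] and the Bismut–Zhang embedding theorem [BZ]. Ortiz [Or, Conjecture 6.1] conjectured the corresponding formula for the equivariant $\eta$-invariant of a finite group action.

Liu [L1, L2, L3] proved equivariant functoriality and embedding formulas for $\eta$-forms. These underlie the recent localization theorem of Liu and Ma [LM]. Goette [Go] proved an adiabatic limit formula over an orbifold base. In all these results the fibres are manifolds. For orbifold fibres, there are Kawasaki's index formula [Ka] and functorial Gysin maps in topological K-theory [CK].

### New results

A *family* is a proper submersion $p:X\to B$ of compact orbifolds whose fibres are closed orbifolds. It is *even* or *odd* according to the fibre dimension. An *orientation* is a spin$^c$ structure with connection on the vertical tangent bundle. Orbifolds need not be effective. Forms have coefficients in $\mathbb F=\mathbb R$ or $\mathbb C$; see §2.1.

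**Theorem A.** Every oriented even family has an analytic push-forward $\hat p_!:\hat K^0(X)\to\hat K^0(B)$, given by the index bundle and the $\eta$-form. It commutes with base change and satisfies the projection formula. Moreover:

1. $\widehat{(rp)}_!=\hat r_!\hat p_!$ for composable oriented even families.
2. $\hat p_!$ equals the topological index (6.3), which involves only Thom classes, products and integration of forms.
3. $\hat p_!$ is characterized by excision, a product formula and normalization (Corollary 6.4).

**Theorem B.** Let $\Gamma$ be a finite group and $r:Y\to B\Gamma$ an oriented odd family. Let
$$\hat r_!:\hat K^0(Y)\to R(\Gamma)\otimes\mathbb F/\mathbb Z$$
be given by the reduced equivariant $\eta$-invariant. Then $\widehat{(rp)}_!=\hat r_!\hat p_!$ for every oriented even family $p$ over $Y$. Furthermore, $\hat r_!$ is given by the topological formula (6.4).

**Theorem C.** Let $X$ be any closed spin$^c$ orbifold of dimension $n$, with a spin$^c$ connection, and let $i+j+n$ be odd. The pairing
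$$\hat K^i(X)\times\hat K^j(X)\to\mathbb F/\mathbb Z$$
is nondegenerate. It identifies $\hat K^i(X)$ with the group of smooth characters of $\hat K^j(X)$. It identifies the flat subgroup of $\hat K^i(X)$ with $\operatorname{Hom}(K^j(X),\mathbb F/\mathbb Z)$.

**Theorem D.** Every differential extension of $K^0$ on compact orbifolds is uniquely isomorphic to $\hat K^0$. The isomorphism is multiplicative if the extension is. For an extension of $K^*$ with integration over $S^1$, it induces an isomorphism in odd degree as well.

Theorems C and D answer the first two questions of [BS, §6]. Theorem A extends the Freed–Lott theorem to arbitrary orbifold families, and its proof is also a new one for manifolds. For $\Gamma$-manifolds, (6.4) is Ortiz's formula written in the vector bundle model; that special case is closely related to [L3]. Our identities hold in differential K-theory, so we do not identify the spectral flow terms that [L2, L3] compute for manifold fibres.

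### Method

The key result is Theorem 5.1: an invariant of families that satisfies excision and a formula for products with a *fixed* orbifold factors through the index. This follows the axiomatic approach of Atiyah and Singer [AS], with one difference. Multiplicativity for twisted fibre bundles is deduced here, by applying the axioms to graphs of maps. For $\eta$-forms, that multiplicativity is the step which has required adiabatic limits.

We use Pardon's theorem, classical equivariant K-theory, and the equivariant local index theorem. Theorem C also uses the case of finite global quotients proved in [BS].

## 2. Preliminaries

### 2.1 Differential K-theory

Orbifolds are stacks presented by proper étale Lie groupoids. Compact orbifolds may have corners, and closed ones have no boundary.

By [Pa, Theorem 1.1], a compact orbifold $X$ carries a vector bundle whose fibres are nonzero multiples of the regular representations of the isotropy groups. Hence $X=[M/U(n)]$, and $K^*(X)=K^*_{U(n)}(M)$ is finitely generated.

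Let $LX$ be the inertia orbifold. For $\mathbb F=\mathbb C$, let $\Omega(X)$ be the complex forms on $LX$. For $\mathbb F=\mathbb R$, take those with $\omega_{g^{-1}}=\overline{\omega_g}$. Write $H(X)$ for the cohomology of $\Omega(X)$. The Chern form $\operatorname{tr}(g\,e^{-R/2\pi i})$ induces an isomorphism $K^*(X)\otimes\mathbb F\cong H^*(X)$ [AR].

The group $\hat K^0(X)$ is generated by classes $[E]$ of Hermitian bundles with unitary connection, and by symbols $a(\varphi)$ with $\varphi\in\Omega^{\rm odd}(X)/\operatorname{im}d$. Both are additive, and
$$[E,\nabla_1]-[E,\nabla_0]=a\big(\widetilde{\operatorname{ch}}(\nabla_0,\nabla_1)\big).$$
A tilde denotes the Chern–Simons transgression.

The underlying class $I$ and the curvature $R$ satisfy $Ra=d$ and $[R]=\operatorname{ch}\circ I$. As for manifolds, the sequence
$$K^1(X)\xrightarrow{\operatorname{ch}}\Omega^{\rm odd}(X)/\operatorname{im}d\xrightarrow{a}\hat K^0(X)\xrightarrow{I}K^0(X)\to0\tag{2.1}$$
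is exact. Tensor product gives a ring structure with $a(\varphi)x=a(\varphi\wedge R(x))$.

A *differential extension* is any contravariant functor, constant on 2-isomorphism classes of maps, with natural maps $R,I,a$ satisfying these two identities and (2.1). In any differential extension, a class with $R(x)=0$ and $I(x)=0$ lies in $a(H^{\rm odd}(X))$. A class on $[0,1]\times X$ is a pull-back plus some $a(\psi)$. This gives the homotopy formula
$$x|_1-x|_0=a\Big(\int_{[0,1]}R(x)\Big).\tag{2.2}$$

### 2.2 Families

Over a small chart $O$ of $B$, a family is a product of $O$ with a closed orbifold. The map $Lp:LX\to LB$ is again a family. We write $\int_p$ for integration over its orbifold fibres.

Precisely, an orientation consists of a spin$^c$ bundle $T$ with connection $\nabla$ and a homotopy class of isomorphisms $T\cong T^vX$. Composites carry the direct sum orientation.

Let $\operatorname{Td}(\nabla)$ be the closed even Chern–Weil form on $LX$ that occurs in the equivariant index theorem for the spin$^c$ Dirac operator [BGV, Chapter 6]. It has coefficients in the orientation line of the fibres of $Lp$. It is multiplicative, and its degree zero term vanishes nowhere. The fibres of $Lp$ and of $p$ have dimensions of the same parity.

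Let $N\to X$ be a spin$^c$ bundle of positive even rank. Put $\pi:S_N=S(N\oplus\mathbb R)\to X$. Let $\tau_N$ be the Thom class, and let $\beta_N\in K^0(S_N)$ be its extension by zero. We normalize it so that the fibrewise Dirac index of $\beta_N$ is $1$ [AS].

### 2.3 Transfers

A *cycle* $u$ on an orbifold $U$ consists of Hermitian bundles $E^\pm$ with connection and a parallel unitary isomorphism $\sigma:E^+\to E^-$ defined outside a compact set $C$. We freely shrink $U$ around $C$.

Let $e:U\to X$ be a representable local diffeomorphism, with $X$ compact. Over a chart of $X$ it is a local diffeomorphism of manifolds, so we may speak of its sheets.

There are a bundle $F^-$ on $X$ and a parallel isometric embedding $\iota:E^-\to e^*F^-$ such that *distinct sheets have orthogonal images*. To construct them, cover a compact neighbourhood of $C$ by finitely many small open sets $U_\alpha$ for which $U_\alpha\to e(U_\alpha)$ is a finite covering. By Pardon's theorem, the direct image of $E^-|_{U_\alpha}$ embeds isometrically in a bundle $F_\alpha$ defined on all of $X$. Let $\iota_\alpha$ be the resulting map, and put
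$$\iota=\bigoplus_\alpha\rho_\alpha\iota_\alpha,$$
where $\operatorname{supp}\rho_\alpha\subset U_\alpha$ and $\sum\rho_\alpha^2=1$ near $C$. Connections making $\iota$ parallel exist locally on $X$, and they can be patched with a partition of unity.

Define $F^+$ by replacing $\iota E^-$ with $E^+$ on the sheets that meet $C$, using $\sigma$ for the transition maps. Set
$$e_!u=[F^+]-[F^-]\in\hat K^0(X).$$
Its curvature is the sum over the sheets of $\operatorname{ch}E^+-\operatorname{ch}E^-$. Two choices of $\iota$ are joined after stabilization by $\cos t\,\iota\oplus\sin t\,\iota'$. By (2.2), $e_!u$ is therefore independent of the choices. For an open embedding, $e_!$ is extension by zero.

### 2.4 Gysin maps

Let $f:X\to X'$ be a representable map over $B$ between spin$^c$ families of the same parity. Writing $X'=[M'/U(n)]$, we can regard $f$ as an equivariant map of manifolds. It therefore lifts to an embedding $(f,w):X\to V$ into a complex vector bundle over $X'$.

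The Gysin map $f_!:K^0(X)\to K^0(X')$ is defined by $(f,w)_!x=\tau_V\cdot f_!x$, as in [AS]. It is functorial and homotopy invariant. It satisfies the projection formula and is compatible with external products.

Suppose $f$ is an immersion with normal bundle $N$. The fibrewise exponential map gives a representable local diffeomorphism $e$ from a disc bundle of $N$ to $X'$, and
$$f_!x=e_!(\tau_N\cdot x)\quad\text{in }K^0(X').\tag{2.3}$$
Indeed, the right side is invariant under regular homotopy, and it is the Gysin map when $f$ is an embedding. The immersions $(f,tw)$ join an embedding to $(f,0)$. For $(f,0)$ the right side is $\tau_V\cdot e_!(\tau_Nx)$, which proves (2.3).

## 3. The analytic push-forward

### 3.1 Analytic input

Let $p$ be an oriented family and $E$ a bundle with connection on $X$. Choose an isomorphism $T\cong T^vX$ and a horizontal distribution. Together with the connection on the determinant line, these give Bismut's connection $\nabla^{\rm B}$ on $T$.

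Let $\mathcal H\to B$ be the bundle of fibrewise spinors with coefficients in $E$. Let $D$ be the Dirac operator and $\mathbb A_t$ the rescaled Bismut superconnection. Chern forms of superconnections are the normalized supertraces $\operatorname{Str}(g\,e^{-\mathbb A^2})$ on $LB$. We use three standard facts.

**(A1)** The heat operators form smooth families of smoothing operators, and their Chern forms are closed. This remains true after a smoothing perturbation. If the perturbed Dirac operator is invertible, the Chern and transgression forms decay exponentially as $t\to\infty$ [BGV, Chapter 9; Bu2].

**(A2)** For an even family and a function $\chi$ on $X$, the normalized form $\operatorname{Str}(\chi g\,e^{-\mathbb A_t^2})$ has an expansion in nonnegative powers of $t^{1/2}$ as $t\to0$. Its constant term is $\int_p\chi\operatorname{Td}(\nabla^{\rm B})\operatorname{ch}E$. The transgression form is integrable at $t=0$ [KLM; L1, §2].

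**(A3)** For an odd family over $B\Gamma$, the reduced invariant $\xi_\Gamma(D)=\frac12(\eta_\Gamma(D)+\ker D)\in R(\Gamma)\otimes\mathbb R$ is defined. Along a path of data, it changes modulo $R(\Gamma)$ by the integral of the local index form over the cylinder [APS, Do, Zh].

These facts carry over from manifold fibres to orbifold fibres as follows. The heat kernel is obtained by patching local parametrices, after which (A1) is functional analysis. On a chart $[O/\Delta]$ of a fibre, the kernel is, up to $O(t^\infty)$, the sum of the $\Delta$-translates of a heat kernel on $O$. A localized trace is therefore an average of equivariant traces on $O$. The equivariant local theorems apply to each term, and the average is the orbifold integral $\int_p$. This gives (A2). It also gives (A3), because the regularity and the variation of $\xi_\Gamma$ are statements about local heat coefficients.

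### 3.2 Definition

Let $p$ be even. A *taming* consists of a graded bundle $Q$ with connection on $B$ and an odd self-adjoint smoothing operator $q$ on $\mathcal H\oplus Q$. We require that the $\mathcal H\to\mathcal H$ block of $q$ vanish and that $D+q$ be invertible.

Tamings exist. By Pardon's theorem and compactness, there are a bundle $Q^+$ and a map $q_0:Q^+\to\mathcal H^-$, with values in smooth sections, such that $D^++q_0$ is onto. Take $Q^-$ to be its kernel, and use the orthogonal projection onto $Q^-$.

Choose a function $\rho(t)$ equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Put
$$\eta=-\int_{(0,\infty)}\operatorname{ch}\Big(dt\,\partial_t+(\mathbb A_t\oplus\nabla^Q)+\rho(t)\sqrt t\,q\Big).$$
By (A1) and (A2), $d\eta=\int_p\operatorname{Td}(\nabla^{\rm B})\operatorname{ch}E+\operatorname{ch}Q$. Define
$$\operatorname{Ind}(\mathcal H,\mathbb A)=a(\eta)-[Q].$$

For an odd family over $B\Gamma$, define instead $\operatorname{Ind}(\mathcal H,\mathbb A)=a(\xi_\Gamma(D))$. Here $a$ is the projection from $\Omega^0(B\Gamma)=R(\Gamma)\otimes\mathbb F$ to $R(\Gamma)\otimes\mathbb F/\mathbb Z$. *In §§3–6, odd families always have base $B\Gamma$.*

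In both cases, set
$$\hat p_!\big([E]+a(\varphi)\big)=\operatorname{Ind}(\mathcal H,\mathbb A)+a\Big(\int_p\big(\widetilde{\operatorname{Td}}(\nabla^{\rm B},\nabla)\operatorname{ch}E+\operatorname{Td}(\nabla)\varphi\big)\Big).\tag{3.1}$$

**Lemma 3.1.** Formula (3.1) defines a homomorphism that depends only on the orientation. For even families it commutes with base change, satisfies $\widehat{\rm id}_!={\rm id}$, and obeys
$$R\hat p_!x=\int_p\operatorname{Td}(\nabla)R(x),\qquad \hat p_!a(\varphi)=a\Big(\int_p\operatorname{Td}(\nabla)\varphi\Big).\tag{3.2}$$
It also satisfies the projection formula $\hat p_!(p^*b\cdot x)=b\cdot\hat p_!x$.

*Proof.* For fixed choices, base change and (3.2) follow from the definition. If two sets of choices extend over $[0,1]\times B$, the resulting class has curvature pulled back from $B$. By (2.2), its two ends agree.

Geometric data can be interpolated, so it remains to connect two tamings. Every taming has the form $(D+q)^+=(D^++q_0,\ell)$. Here $D^++q_0$ is onto, and $\ell$ maps its kernel isomorphically to $Q^-$. Adding a summand $W\oplus W$ tamed by the identity changes neither $\eta$ nor $[Q]$.

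After such additions, both tamings have even part $Q^+\oplus Q'^+$. The maps
$$D^++\cos\lambda\,q_0+\sin\lambda\,q_0',\qquad0\le\lambda\le\pi/2,$$
are all onto. Their kernels give a bundle $Q^-$ on the cylinder. The remaining data are a left inverse $\ell$ of the inclusion of the kernel, metrics, and connections, and these can be interpolated.

Applying (2.2) to a path of connections on $E$ shows that (3.1) respects the Chern–Simons relation. In the odd case, use (A3) in place of (2.2).

For $p={\rm id}$, tame $E$ by an odd copy of itself. For the projection formula with $b=[F]$, tensor the superconnection and the taming with $F$. The terms involving $a$ follow from (3.2). ∎

For even $p$, the map $I\hat p_!$ induces the analytic index $\operatorname{ind}_p:K^0(X)\to K^0(B)$. For a closed even-dimensional spin$^c$ orbifold $Z$, we obtain Kawasaki's formula $\operatorname{ind}(z)=\int_{LZ}\operatorname{Td}\operatorname{ch}z$.

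The definition also shows that a change of connection on $T$ has the effect
$$\hat p_!^{\nabla_1}x-\hat p_!^{\nabla_0}x=a\Big(\int_p\widetilde{\operatorname{Td}}(\nabla_0,\nabla_1)R(x)\Big).\tag{3.3}$$

### 3.3 Products and excision

**Lemma 3.2 (products).** Let $Z$ be a closed oriented even-dimensional orbifold, and let $p_Z:X\times Z\to B$ be the product family. Then
$$(\hat p_Z)_!(x\times z)=\operatorname{ind}(z)\,\hat p_!x.$$

*Proof.* The form terms in (3.1) agree by Kawasaki's formula, together with the fact that odd forms integrate to zero over $LZ$. So let $x$ and $z$ be bundles.

In the even case, the superconnection is $\mathbb A_t\otimes1+1\otimes\sqrt tD_Z$. On $\mathcal H\otimes(\ker D_Z)^\perp$ the Dirac operator is invertible. The Chern form of this summand on $(0,\infty)\times B$ vanishes, because the supertraces of $e^{-tD_Z^2}$ and $D_Ze^{-tD_Z^2}$ on $(\ker D_Z)^\perp$ vanish. On the complementary summand, use the taming $(Q\otimes\ker D_Z,\,q\otimes1)$. This multiplies both $\eta$ and $[Q]$ by $\operatorname{ind}(z)$.

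In the odd case, the same decomposition multiplies $\eta_\Gamma$ by $\operatorname{ind}(z)$. It multiplies the kernel by $\dim\ker D_Z$, which is congruent to $\operatorname{ind}(z)$ modulo $2$. ∎

The next proof adapts the unitary rotation used in relative index theory [Bu1]. We need it for local diffeomorphisms, because the graph of a map of orbifolds is an immersion but usually not an embedding.

**Lemma 3.3 (excision).** Let $p:X\to B$ and $p':X'\to B$ be oriented families. Let $e:U\to X$ be a representable local diffeomorphism and $e':U\to X'$ an open embedding, both over $B$. Suppose they induce the same orientation on $U$. Then for every cycle $u$ on $U$,
$$\hat p_!(e_!u)=\hat p'_!(e'_!u).$$

*Proof.* After shrinking $U$, choose the geometry of $X'$ to agree on $U$ with the geometry pulled back from $X$. The $\widetilde{\operatorname{Td}}$ terms in (3.1) then agree.

Write $e_!u=[F^+]-[F^-]$ and $e'_!u=[F'^+]-[F'^-]$. We must show that $\operatorname{Ind}$ takes the same value on
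$$\mathcal H=\mathcal H(X,F^+)\oplus\mathcal H(X',F'^-)\quad\text{and}\quad\mathcal H'=\mathcal H(X,F^-)\oplus\mathcal H(X',F'^+).$$

*Step 1: a unitary equivalence.* Let $\mathcal H_0$ be the bundle of fibrewise $L^2$ spinors on $U$ with coefficients in $E^+\oplus E^-$. Summation over the sheets embeds $\mathcal H_0$ in both $\mathcal H$ and $\mathcal H'$. The embeddings are isometric because distinct sheets are orthogonal. By the construction of $F^+$ and $F'^+$, the two orthogonal complements are canonically identified.

Outside $C$, let $\epsilon=\sigma+\sigma^{-1}$ and $\Pi=(1-\epsilon)/2$. Then $\Pi$ is a parallel projection on $E^+\oplus E^-$. Its image is isomorphic to $E^-$ as a bundle with connection, and $e^{i\pi\Pi}=\epsilon$.

Choose $\theta:U\to[0,\pi]$ equal to $0$ near $C$ and to $\pi$ outside a compact set. Define $\Phi:\mathcal H\to\mathcal H'$ to be $e^{i\theta\Pi}$ on $\mathcal H_0$ and the canonical identification on its complement.

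Where $\theta=\pi$, the map $\Phi$ is given by the gluing maps $\sigma^{\pm1}$. Hence it preserves smooth sections. We have
$$\Phi^{-1}\mathbb A'\Phi=\mathbb A+b,\qquad b=i\,c(d\theta)\Pi.$$
Here $c(d\theta)$ is Clifford multiplication by the vertical part plus exterior multiplication by the horizontal part. The operator $b$ is zero on $\mathcal H_0^\perp$.

*Step 2: the interpolating family.* Consider $ds\,\partial_s+\mathbb A+sb$ over $[0,1]\times B$. It couples $X$ to $X'$, but it is locally a Bismut superconnection.

To see this, put $K=\operatorname{supp}d\theta$. Take a chart $O$ of $X$ so small that the points of $K$ over $O$ lie in finitely many sheets $O_1,\dots,O_k$, each mapped diffeomorphically to $O$. Sections over $O$ and over the sets $e'(O_l)$ are together the spinors on $O$ with coefficients in
$$F^+\oplus\bigoplus_lF'^-|_{O_l}.$$
This bundle contains the mutually orthogonal parallel subbundles $(E^+\oplus E^-)|_{O_l}$. Our operator is the Bismut superconnection for the connection obtained by adding $is\,d\theta\,\Pi$ on each of these subbundles. On $X'\setminus e'(K)$ the operator is unchanged.

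Choose a partition of unity $\chi_\alpha$ on $X$ subordinate to such charts. Extend each $\chi_\alpha$ to $X'$ by pull-back on the attached sheets and by zero elsewhere. The function $1-\sum\chi_\alpha$ on $X'$ vanishes near $e'(K)$. We thus have a partition of unity on $X\sqcup X'$ whose members are scalar in the corresponding local models.

Patching the local heat parametrices with this partition constructs the heat kernel in the usual way, with error $O(t^\infty)$. Therefore (A1)–(A3) and the construction of $\operatorname{Ind}$ apply to the interpolating family. Its local index form is the sum of the forms of the local models.

*Step 3: the variation.* On $[0,1]\times U$, the curvature of the twisting connection changes by $i\,ds\wedge d\theta\,\Pi$. The $ds$-component of the local index form is therefore a constant multiple of
$$\int_{LU/LB}\operatorname{Td}(\nabla^{\rm B})\wedge d\theta\wedge\operatorname{ch}E^-.$$
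The integrand is the differential of the compactly supported form $(\theta-\pi)\operatorname{Td}(\nabla^{\rm B})\operatorname{ch}E^-$. So the integral is exact in the even case and zero in the odd case. By (2.2) or (A3), $\operatorname{Ind}(\mathcal H,\mathbb A)=\operatorname{Ind}(\mathcal H,\mathbb A+b)$. By Step 1, the right side is $\operatorname{Ind}(\mathcal H',\mathbb A')$. ∎

## 4. Universal orbifolds

This section provides a substitute for Grassmannians. Let $G$ be a compact connected Lie group. A *model* is a closed $G$-manifold $M$ with finite stabilizers such that $[M/G]$ is spin$^c$ of positive even dimension.

**Lemma 4.1.** Let $P$ be a principal $G$-bundle over a compact orbifold.

(a) There is a $G$-map from $P$ to a model.

(b) Given $G$-maps $f_i:P\to M_i$ to models, $i=0,1$, there are $G$-maps $j_i:M_i\to M$ to a model such that $j_0f_0$ and $j_1f_1$ are $G$-homotopic.

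*Proof.* For a nonzero unitary representation $V$, let $V^\circ$ be the open set of vectors with finite stabilizer. The tangent bundle of $[(V^\circ\times\mathfrak g)/G]$ is isomorphic to the bundle associated with $V$, so it is complex.

A compact subset of $V^\circ$ lies in a compact invariant submanifold of $V^\circ\times\mathfrak g$ of codimension zero, with boundary. The double of this submanifold is a model. It therefore suffices to construct maps and homotopies into sets $V^\circ$.

(a) The isotropy group of a point $x$ maps to a finite subgroup of $G$. That subgroup is the stabilizer of a vector in some representation. By averaging and cutting off, extend this vector to a section of the associated bundle. Near $x$, its values have finite stabilizers. Now take the direct sum of finitely many such sections.

(b) By the proof of (a), there are $G$-maps $e_i:M_i\to V_i^\circ$. The homotopy $(\cos t\,e_0f_0,\ \sin t\,e_1f_1)$ lies in $(V_0\oplus V_1)^\circ$. ∎

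**Lemma 4.2.** For every model $M_0$ there is a $G$-map to a model $M$ such that the induced map $j:Z_0=[M_0/G]\to Z=[M/G]$ has two properties.

(i) For every compact orbifold $Y$, each class in the image of $(1\times j)_!:K^0(Y\times Z_0)\to K^0(Y\times Z)$ is a sum of products $y\times z$, with $y\in K^0(Y)$ and $z\in K^0(Z)$.

(ii) $j^*$ vanishes on $H^{\rm odd}(Z)$.

*Proof.* Let $T\cong(S^1)^r$ be a maximal torus. The map $\pi:[M_0/T]\to Z_0$ has the flag manifold as fibre. Hence $\pi_!1=1$ and $\pi_!\pi^*={\rm id}$.

Let $m$ be a common multiple of the orders of the stabilizers. Let $L_1,\dots,L_r$ be the line bundles on $[M_0/T]$ associated with the coordinates $t_\nu$ of $T$. The isotropy groups act trivially on each $L_\nu^m$. So for large $N$, this bundle has $N+1$ sections without a common zero.

These sections define a $T$-map $M_0\to\Sigma=(S^{2N+1})^r$, where $T$ acts on the $\nu$-th factor through $t_\nu^m$. We obtain a representable map
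$$h:[M_0/T]\to\mathcal W=[\Sigma/T]$$
to a product of weighted projective spaces.

Multiplication by $(1-t^m)^{N+1}$ is injective on Laurent polynomials with coefficients in any abelian group. The Gysin sequence, applied one factor at a time, therefore gives
$$K^*(Y\times\mathcal W)=K^*(Y)\otimes\mathbb Z[t_1^{\pm1},\dots,t_r^{\pm1}]\big/\big((1-t_\nu^m)^{N+1}\big)_\nu.\tag{4.1}$$

By Lemma 4.1(a), $G\times_T\Sigma$ maps to a model $M_1$. Apply Lemma 4.1(b) to the two maps from $G\times_TM_0$ to $M_0$ and to $M_1$. This gives representable maps $j:Z_0\to Z$ and $k:\mathcal W\to Z$ with $j\pi\simeq kh$. Hence
$$(1\times j)_!=(1\times k)_!(1\times h)_!(1\times\pi)^*,$$
and (i) follows from (4.1).

Finally, $\pi^*j^*=h^*k^*$ vanishes on $K^1(Z)$, because $K^1(\mathcal W)=0$. Since $\pi^*$ is injective, this proves (ii). ∎

Call a map $f:X\to Z$ *good* if it factors through a representable map $j:Z_0\to Z$ of closed even-dimensional spin$^c$ orbifolds satisfying (i) and (ii).

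A good map remains good after precomposition with any map. It also remains good after postcomposition with a representable map to a closed even-dimensional spin$^c$ orbifold. The two lemmas give the following.

**Corollary 4.3.** Every principal $G$-bundle on a compact orbifold $X$ is pulled back along a good map $X\to[M/G]$, where $M$ is a model. In particular, $X$ admits a representable good map.

For the last assertion, use the frame bundle of Pardon's vector bundle.

## 5. The rigidity theorem

**Theorem 5.1.** Fix a compact orbifold $B$ and an abelian group $A$. Suppose that each even spin$^c$ family $X\to B$ is assigned a homomorphism $\delta_X:K^0(X)\to A$, subject to two conditions.

**(E)** Let $e:U\to X$ be a representable local diffeomorphism and $e':U\to X'$ an open embedding. If both are over $B$ and induce the same spin$^c$ structure, then $\delta_X(e_!u)=\delta_{X'}(e'_!u)$ for every cycle $u$.

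**(P)** $\delta_{X\times Z}(x\times z)=\operatorname{ind}(z)\,\delta_X(x)$ for every closed even-dimensional spin$^c$ orbifold $Z$.

Then $\delta_X=\delta_B\circ\operatorname{ind}_p$ for every even spin$^c$ family $p:X\to B$.

*Proof.* For a spin$^c$ bundle $N\to X$ of positive even rank, put
$$\delta_X^N(x)=\delta_{S_N}(\beta_N\,\pi^*x).$$
By (E) and (2.3), a representable immersion $f:X\to X'$ over $B$ with normal bundle $N$ satisfies
$$\delta_{X'}(f_!x)=\delta_X^N(x).\tag{5.1}$$
Applying this to the composite of zero sections $X\to S_N\to S_{\pi^*N'}$ gives
$$\delta_X^{N\oplus N'}(x)=\delta_{S_N}^{\pi^*N'}(\beta_N\,\pi^*x).\tag{5.2}$$

*Step 1. If $f:X\to Z$ is good and $\dim Z>0$, then $\delta_X^{f^*TZ}=\delta_X$.*

The graph $\gamma:X\to X\times Z$ is a representable immersion with normal bundle $f^*TZ$. It factors through $1\times j$, so $\gamma_!x=\sum x_k\times z_k$. By (5.1) and (P),
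$$\delta_X^{f^*TZ}(x)=\delta_X\Big(\sum\operatorname{ind}(z_k)\,x_k\Big).$$

The sum in parentheses is the analytic index of $\gamma_!x$ for the family $X\times Z\to X$. Apply Lemma 3.3 over the base $X$. It shows that this index equals the index of $\beta\,\pi^*x$ for the family $S_{f^*TZ}\to X$, which is $x$.

*Step 2. $\delta_X^N=\delta_X$ for every $N$.*

We may work one component at a time. By Corollary 4.3 with $G={\rm Spin}^c(\operatorname{rk}N)$, we have $N=f^*N_Z$ for a good map $f:X\to Z$.

Let $f'$ be the composite of $f$ with the zero section $Z\to Z'=S_{N_Z}$. Then $f'$ is good, and $f'^*TZ'=N\oplus f^*TZ$. The map $f\pi:S_N\to Z$ is also good. Apply Step 1 to $f'$, then (5.2), then Step 1 to $f\pi$:
$$\delta_X(x)=\delta_X^{N\oplus f^*TZ}(x)=\delta_{S_N}^{(f\pi)^*TZ}(\beta_N\pi^*x)=\delta_{S_N}(\beta_N\pi^*x)=\delta_X^N(x).$$

*Step 3. $\delta_{X'}f_!=\delta_X$ for every representable $f:X\to X'$ over $B$.*

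Lift $f$ to an embedding $i:X\to V\subset S_V$ of positive codimension, where $V$ is a complex bundle over $X'$. Then $i_!x=\beta_V\pi^*f_!x$. By (5.1) and Step 2,
$$\delta_X(x)=\delta_{S_V}(i_!x)=\delta_{X'}^V(f_!x)=\delta_{X'}(f_!x).$$

*Step 4.* Choose a representable good map $f:X\to Z$. Then $(p,f)_!x=\sum b_k\times z_k$ in $K^0(B\times Z)$. By Step 3 and (P),
$$\delta_X(x)=\delta_B\Big(\sum\operatorname{ind}(z_k)\,b_k\Big).$$

The analytic index itself satisfies (E) and (P), by Lemmas 3.3 and 3.2. Applying the last formula to it gives $\sum\operatorname{ind}(z_k)b_k=\operatorname{ind}_p(x)$. ∎

## 6. Proofs of Theorems A and B

**Proposition 6.1.** Let $r$ be an oriented family, even or odd, with total space $Y$. For every oriented even family $p:X\to Y$, we have $\widehat{(rp)}_!=\hat r_!\hat p_!$.

*Proof.* Fix $r$ and put $\delta_X=\widehat{(rp)}_!-\hat r_!\hat p_!$. By Fubini's theorem and the multiplicativity of $\operatorname{Td}$, this vanishes on the image of $a$. So it is defined on $K^0(X)$. By (3.3), it does not depend on the connection in the orientation of $p$.

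Lemma 3.2, applied to $p$ and to $rp$, gives (P). To check (E), choose connections that agree near the compact set $C\subset U$. Then apply Lemma 3.3 to $p$ and to $rp$. Since $\delta_Y=0$, Theorem 5.1 gives $\delta=0$. ∎

### 6.1 Differential Thom classes

For $G={\rm Spin}^c(2k)$, fix the following data:

- a $G$-equivariant cycle on $\mathbb R^{2k}$, with invariant connections, which represents the Thom class and has $C$ equal to the unit ball;
- an equivariant extension by zero of this cycle to $S^{2k}$;
- an invariant spin$^c$ connection on $S^{2k}$ which is the product connection on the ball of radius $2$.

Let $N\to X$ be a spin$^c$ bundle with connection $\nabla^N$. The associated bundle construction gives a cycle $\tau_N$, a class $\hat\beta_N\in\hat K^0(S_N)$, and an orientation of $\pi:S_N\to X$.

**Lemma 6.2.** $\hat\pi_!\hat\beta_N=1$.

*Proof.* The underlying K-class is $1$. We next compute the curvature.

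Consider a component of $LX$ on which the isotropy element maps to the conjugacy class of $g\in G$. There the structure group reduces to the centralizer $G_g$. By the Chern–Weil description of associated bundles [BGV, §7.6], the form $R(\hat\pi_!\hat\beta_N)$ is a universal $G_g$-invariant power series in the curvature of $\nabla^N$.

Its cohomology class is $1$ for all $X$ and $N$. Take $X=X_0\times B\langle g\rangle$, where the manifolds $X_0$ approximate the classifying space of $G_g$. The universal Chern–Weil homomorphism is injective, so the power series is $1$.

Thus $\hat\pi_!\hat\beta_N-1$ lies in $a(H^{\rm odd}(X))$. This class is natural under pull-back, and by (2.2) it is independent of $\nabla^N$. By Corollary 4.3, it is pulled back along a good map. It therefore vanishes by property (ii). ∎

Let $i:X\to X'$ be a representable immersion of positive even codimension between oriented families over $B$, with connections $\nabla$ and $\nabla'$. Choose a spin$^c$ connection on its normal bundle $N$. Choose a tubular map $e:U\to X'$, rescaled so that $U$ is the disc bundle of radius $2$. Define
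$$\hat i_!E=e_!(\tau_N\otimes\pi^*E),$$
$$\zeta(E)=\int_{LU/LB}\widetilde{\operatorname{Td}}\big(e^*\nabla',\pi^*(\nabla^N\oplus\nabla)\big)\wedge\operatorname{ch}\tau_N\wedge\pi^*\operatorname{ch}E.$$

**Proposition 6.3.** For families of either parity,
$$\hat p_![E]=\hat p'_!(\hat i_!E)+a(\zeta(E)).\tag{6.1}$$

*Proof.* Lemma 6.2, the projection formula and Proposition 6.1 give
$$\hat p_![E]=\widehat{(p\pi)}_!(\hat\beta_N\,\pi^*[E]).$$
On $U$, the orientation of $p\pi$ has connection $\pi^*(\nabla^N\oplus\nabla)$. Change it so that it equals $e^*\nabla'$ near the unit disc bundle. By (3.3), this produces the term $a(\zeta(E))$. Now apply Lemma 3.3. ∎

### 6.2 The topological index

**Even families.** Choose a good map $f:X\to Z$ such that $(p,f):X\to B\times Z$ is representable. If $p$ is representable, $Z$ may be a point. Lift $(p,f)$ to an embedding $i:X\to V\subset S_V$ of positive codimension, where $V$ is a complex bundle over $B\times Z$.

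Choose connections on $V$ and $TZ$, and give $p':S_V\to B\times Z\to B$ the composite orientation. By property (i) and (2.1), we can write
$$\hat i_!E=\hat\beta_V\cdot\pi^*\sum_kb_k\times z_k+a(\varphi),\qquad b_k\in\hat K^0(B),\quad z_k\in\hat K^0(Z).\tag{6.2}$$

We define the topological index of $[E]$ to be the right side of the following formula:
$$\boxed{\ \hat p_![E]=\sum_k\Big(\int_{LZ}\operatorname{Td}\wedge R(z_k)\Big)b_k+a\Big(\int_{p'}\operatorname{Td}\wedge\varphi+\zeta(E)\Big)\ }\tag{6.3}$$
On the image of $a$, the topological index is defined by (3.2).

To prove (6.3), insert (6.2) into (6.1). Then evaluate $\hat p'_!$ in two stages, using Proposition 6.1. The first stage removes $\hat\beta_V$, by Lemma 6.2 and the projection formula. The second stage is Lemma 3.2. In particular, the topological index is independent of all choices.

**Odd families over $B\Gamma$.** Use the map $(p,0,f):X\to B\Gamma\times S^1\times Z$ in the same way, with $S^1=\mathbb R/\mathbb Z$. The Gysin image of $E$ is a sum of products $b_k\times z_k$.

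Since $K^0(B\Gamma\times S^1)=K^0(B\Gamma)$, this class is pulled back from $B\Gamma\times Z$. It vanishes on the slice at $\frac12\in S^1$, so it is zero. Therefore $\hat i_!E=a(\varphi)$ for some $\varphi$, and (6.1) gives
$$\hat p_![E]=\int_{p'}\operatorname{Td}\wedge\varphi+\zeta(E)\pmod{R(\Gamma)}.\tag{6.4}$$
For the orientation given by the Levi-Civita connection, the left side is $\xi_\Gamma(D_E)$. With Proposition 6.1, this proves Theorem B.

**Corollary 6.4.** Suppose homomorphisms $\check p_!:\hat K^0(X)\to\hat K^0(B)$ are assigned to oriented even families. Suppose they commute with base change, satisfy (3.2) and $\check{\rm id}_!={\rm id}$, and satisfy the conclusions of Lemmas 3.2 and 3.3. Then $\check p_!=\hat p_!$.

*Proof.* The difference vanishes on the image of $a$ and takes flat values. By base change and (2.2), it is independent of the connection. Theorem 5.1 shows that it vanishes. ∎

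This completes the proof of Theorem A.

## 7. Uniqueness and odd degree

Define $\hat K^1(X)$ to be the subgroup of classes $x\in\hat K^0(S^1\times X)$ such that
$$x|_{0\times X}=0\quad\text{and}\quad R(x)=dt\wedge\omega\ \text{ for some }\omega\in\Omega^{\rm odd}(X).$$
The curvature of such a class is $\omega$. Its underlying class lies in $K^0(S^1\times X,X)=K^1(X)$. For an even form $\varphi$, the structure map is $\varphi\mapsto-a(dt\wedge\varphi)$. The odd version of (2.1) follows from (2.1) for $S^1\times X$ and the splittings of $K^*(S^1\times X)$ and $H^*(S^1\times X)$.

For an even family $p$, push-forward along $1\times p$ preserves these subgroups, by base change and (3.2).

Odd families over a general base are treated by suspension. A class in $\hat K^1(X)$ is pushed forward along $S^1\times X\to B$. For $x\in\hat K^0(X)$, one pushes $(\mathcal P-1)x$ forward along $S^1\times S^1\times X\to S^1\times B$, where $\mathcal P$ is the Poincaré line bundle. Both are even families, so (6.3) applies to them.

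*Proof of Theorem D.* We follow the strategy of [BS2], using good maps as classifying maps. Let $\check K^0$ be a differential extension.

Given $(E,\nabla)$ on $X$, use Corollary 4.3 to write $E=f^*\mathcal U$ with $f:X\to Z$ good. Choose a connection on $\mathcal U$, and choose $\check u\in\check K^0(Z)$ with $I\check u=[\mathcal U]$ and $R\check u=\operatorname{ch}\nabla^{\mathcal U}$. Put
$$c(E,\nabla)=f^*\check u+a\big(\widetilde{\operatorname{ch}}(f^*\nabla^{\mathcal U},\nabla)\big).$$

Changing $\check u$ or $\nabla^{\mathcal U}$ changes this class by an element of $a(f^*H^{\rm odd}(Z))=0$. By Lemma 4.1(b), two classifying maps become homotopic in a common model. Pull $\check u$ back from that model and apply (2.2). This shows that $c$ is independent of $f$. It is natural, since precomposition preserves good maps.

Now let $E_1,E_2$ be classified by good maps $f_1,f_2$. On $Z_1\times Z_2$, the class
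$$c(\mathcal U_1\oplus\mathcal U_2)-c(\mathcal U_1)-c(\mathcal U_2)$$
lies in $a(H^{\rm odd})$. By the Künneth formula and (ii), the map $(f_1,f_2)^*$ kills it. The corresponding class for $E_1,E_2$ is independent of the connections, by (2.2). Hence $c$ is additive. The same argument proves multiplicativity when $\check K^0$ is multiplicative.

Thus $c$ defines a natural map $\hat K^0\to\check K^0$ compatible with $R$, $I$ and $a$. It is an isomorphism by the five lemma. Two such maps differ on $[\mathcal U]$ by an element of $a(H^{\rm odd}(Z))$, so they agree on every bundle.

Finally, integration over $S^1$ gives a map $\hat K^1(X)\subset\check K^0(S^1\times X)\to\check K^1(X)$ compatible with the structure maps. It is an isomorphism by the five lemma. ∎

## 8. Pontryagin duality

We first show that every closed orbifold is a K-theoretic retract of a finite global quotient. The idea of extracting roots of sections comes from covering constructions in algebraic geometry; compare [KV].

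**Proposition 8.1.** For every closed orbifold $X$ there are a closed manifold $M$ with an action of a finite abelian group $A$, an even spin$^c$ family $q:[M/A]\to X$, and a class $\kappa\in K_A^0(M)$ with $\operatorname{ind}_q\kappa=1$.

*Proof.* The flag bundle of Pardon's vector bundle is an even family over $X$ on which $1$ has index $1$. By Proposition 6.1, we may replace $X$ by this flag bundle. So assume that $X$ has line bundles $L_1,\dots,L_r$ such that the isotropy groups act faithfully on their sum.

Choose $m$ and sections $s_{\nu0},\dots,s_{\nu N}$ of $L_\nu^m$ which have no common zero, for each $\nu$. Let
$$W=\bigoplus_\nu L_\nu^{\oplus(N+1)},\qquad A=\mu_m^{\,r(N+1)},$$
where $A$ acts on the coordinates $z_{\nu l}$ of $W$.

For $0\le\lambda\le1$, let $\kappa_\lambda$ be the Koszul complex on $W$ of the sections $z_{\nu l}^m-\lambda s_{\nu l}$. These complexes are $A$-equivariant and have uniformly compact support. Let $\ell_{\nu l}$ be the dual of the $(\nu,l)$ summand of $W$, with its $A$-action. Then
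$$[\kappa_1]=[\kappa_0]=\tau_W\prod_{\nu,l}\big(1+\ell_{\nu l}+\dots+\ell_{\nu l}^{m-1}\big).$$
The index of this class along $[S_W/A]\to X$ is the $A$-invariant part of the product, which is $1$.

The support of $\kappa_1$ lies in the open set where each block $(z_{\nu0},\dots,z_{\nu N})$ is nonzero. This set is $\Sigma\times\mathbb R^r$, where $\Sigma$ is the fibre product over $X$ of the unit sphere bundles of the blocks.

An isotropy element that fixes a point of $\Sigma$ acts trivially on every $L_\nu$, so it is trivial. Hence $\Sigma$ is a closed manifold. Embed $\Sigma\times\mathbb R^r$ in $M=\Sigma\times(S^1)^r$. The vertical spin$^c$ structure extends, since it is pulled back from $\Sigma$. Let $\kappa$ be the extension of $\kappa_1$ by zero. By Lemma 3.3, its index is $1$. ∎

Let $X$ be closed and oriented, of dimension $n$. Take $i,j\in\{0,1\}$ with $i+j+n$ odd. For $x\in\hat K^i(X)$ and $y\in\hat K^j(X)$, the product $xy$ is a class on the odd-dimensional orbifold $(S^1)^i\times(S^1)^j\times X$. Define $\langle x,y\rangle\in\mathbb F/\mathbb Z$ to be its push-forward to a point. Then
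$$\langle x,a(\varphi)\rangle=\pm\int_{LX}\operatorname{Td}\wedge R(x)\wedge\varphi,\tag{8.1}$$
and the same holds with the two arguments exchanged.

The leading term of $\operatorname{Td}$ vanishes nowhere. So the pairing $\int_{LX}\operatorname{Td}\wedge\omega\wedge\varphi$ is nondegenerate on forms, and it is perfect on cohomology by Poincaré duality on $LX$.

A homomorphism $\chi:\hat K^j(X)\to\mathbb F/\mathbb Z$ is a *smooth character* if there is a form $\omega\in\Omega^i(X)$ with $\chi(a(\varphi))=\int_{LX}\operatorname{Td}\wedge\omega\wedge\varphi$ for all $\varphi$. Degrees are taken modulo $2$.

We use the main theorem of [BS, §4.3]: *if $A$ is a finite group and $M$ is a closed equivariantly spin$^c$ $A$-manifold, then the intersection pairing on $\hat K([M/A])$ is nondegenerate, for both choices of $\mathbb F$.*

Theorem D identifies the groups of [BS] with ours. The pairing of [BS] is push-forward to $BA$, followed by taking the multiplicity of the trivial representation. On a bundle over an odd-dimensional manifold, this gives the invariant part of $\xi_A$, which is the reduced $\eta$-invariant of the quotient orbifold. The circle factors are integrated out using the functoriality and projection formula of [BS]. So on $[M/A]$ their pairing agrees with ours up to sign.

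*Proof of Theorem C.*

*Nondegeneracy.* Suppose $\langle x,\cdot\rangle=0$. By (8.1), $x$ is flat. Take $q$ and $\kappa$ from Proposition 8.1, and give $[M/A]$ the composite orientation. By Proposition 6.1, base change and the projection formula,
$$\langle q^*x,y\rangle=\langle x,\hat q_!y\rangle=0\qquad\text{for all }y\in\hat K^j([M/A]).$$
Hence $q^*x=0$.

For any lift $\hat\kappa$ of $\kappa$, we have $\hat q_!\hat\kappa=1+a(\psi)$ for some $\psi$. Since $x$ is flat,
$$x=x\cdot\hat q_!\hat\kappa=\hat q_!(q^*x\cdot\hat\kappa)=0.$$

*Flat classes.* Let $U^i\subset\hat K^i(X)$ be the flat subgroup, and write $G^\vee=\operatorname{Hom}(G,\mathbb F/\mathbb Z)$. The pairing gives a map of short exact sequences
$$\begin{array}{ccccccccc}
0&\to&H^{i-1}/\operatorname{ch}K^{i-1}&\to&U^i&\to&\operatorname{Tors}K^i&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&(K^j/\operatorname{Tors})^\vee&\to&(K^j)^\vee&\to&(\operatorname{Tors}K^j)^\vee&\to&0.
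\end{array}$$

The middle map is injective by nondegeneracy. The left map is onto by Poincaré duality. Hence the left map is bijective and the right map is injective.

Exchanging $i$ and $j$ shows that the two finite torsion groups have the same order. So the right map is bijective, and therefore $U^i\cong(K^j)^\vee$.

*Smooth characters.* Let $\chi$ be a smooth character with form $\omega$. Since $a$ kills exact forms, $\omega$ is closed. Since $a$ kills $\operatorname{ch}K^{j-1}$, the class $[\omega]$ pairs integrally with $\operatorname{ch}K^{j-1}$.

Apply the injectivity of the left map above in degrees $(i+1,j-1)$. It gives $[\omega]\in\operatorname{ch}K^i$. By (8.1), we can therefore choose $x$ so that $\chi-\langle x,\cdot\rangle$ vanishes on the image of $a$. This difference lies in $(K^j)^\vee$, so it is given by pairing with a flat class. ∎
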